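\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\Oh}{\mathcal{O}}
\allowdisplaybreaks

\title{Learning Optimal Contracts:\\ How Much Do Small Action Spaces Help?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a principal who repeatedly offers \emph{contracts} to an unknown agent with $n$ hidden actions, and who only sees which of $m$ outcomes occurs.
For small $n$, the best known guarantees are, up to polynomial factors, $\tO(m^n\rho^{-4})$ rounds to learn a $\rho$-optimal bounded contract and $\tO(m^nT^{4/5})$ regret.
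Let $k=\min\{m,n\}$.
For constant $n$, we show that $\tO(\poly(m)\,\rho^{-(4-4/k)})$ rounds suffice, where the degree of the polynomial does not depend on $n$.
We also obtain regret $\tO(T^{(3k-4)/(4k-4)})$, which is always below $T^{3/4}$.
We prove that \emph{both exponents are optimal} whenever $n\ge 3m-2$.
In particular, $\sqrt{T}$ regret is impossible already with three outcomes and seven actions.
Finally, we show that the factor $m^n$ in the known sample complexity can be replaced by $4^n$, and that an exponential dependence on $n$ is unavoidable.
\end{abstract}

\section{Introduction}

In a hidden-action \emph{principal-agent problem}, an agent chooses a costly action and a principal benefits from its random outcome.
Since the action is private, the principal influences it through a \emph{contract}, which assigns a payment to each outcome.
Algorithmic questions about this model are now a substantial part of algorithmic game theory \citep{dutting2019,dutting2026}.
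A basic one is how many interactions a principal needs in order to find a good contract when the agent is unknown.

If the agent may have arbitrarily many actions, the answer is discouraging.
Following \citet{zhu2023}, \citet{ai2026} proved that the minimax regret over $T$ rounds with $m$ outcomes is $\widetilde\Theta(T^{m/(m+1)})$.
Their hard instances have a number of actions that grows with $T$.
For an agent with only $n$ actions, \citet{bacchiocchi2024} learn a $\rho$-optimal contract with payments at most $B$ in $\tO(m^n\poly(m,n,B)\,\rho^{-4})$ rounds, and they derive $\tO(T^{4/5})$ regret for fixed $m,n,B$.
For \emph{linear} contracts, regret $\tO(\sqrt{nT})$ is possible \citep{bacchiocchi2025}.
This suggests two questions about general contracts.
Do finitely many actions allow the parametric rates $\rho^{-2}$ and $\sqrt T$?
Is the factor $m^n$ necessary?

\paragraph{Original contributions}
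We answer both questions in the negative. Throughout the paper,
\[
k:=\min\{m,n\},\qquad s(j):=4-\frac4j,\qquad s:=s(k).
\]
Our main algorithm learns a $\rho$-optimal contract in $\tO(\poly(m,B)\,\rho^{-s})$ rounds for constant $n$ (Theorem~\ref{thm:main}).
A variant has regret $\tO(T^{1-1/s})$ (Theorem~\ref{thm:regret}).
Since $1-1/s=(3k-4)/(4k-4)$, this improves on both $T^{4/5}$ and $T^{m/(m+1)}$ for all fixed $m,n\ge2$.
We prove matching lower bounds (Theorems~\ref{thm:lb} and~\ref{thm:lbregret}). Thus, for all fixed $m\ge2$, $n\ge3m-2$ and $B\geq 1$,
\[
\text{sample complexity}=\widetilde\Theta\big(\rho^{-(4-4/m)}\big),\qquad
\text{minimax regret}=\widetilde\Theta\big(T^{(3m-4)/(4m-4)}\big).
\]
A second, much simpler algorithm needs $4^n\poly(m,n,B)\,\rho^{-4}$ rounds (Theorem~\ref{thm:cut}).
Conversely, every algorithm needs $2^{\Omega(\min\{m,n\})}$ rounds at an inverse-polynomial accuracy (Theorem~\ref{thm:exp}).

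Two limitations should be stated.
When $k\ge3$ and $n<3m-2$, we do not determine the exact exponent: we show that it lies between $s(\max\{2,\min\{m,\lfloor (n+2)/3\rfloor\}\})$ and $s(k)$, so it equals $4-\Theta(1/k)$.
Moreover, our main algorithm needs to know a bound $n$ on the number of actions and is not computationally efficient.
The second algorithm does not need $n$, and it only enumerates vertices and solves linear programs.

\paragraph{Relation to estimating the agent's utility}
An action that lets the principal gain $\rho$ may raise the agent's utility by only $\rho^2$.
Estimating that utility to such precision takes $\rho^{-4}$ rounds, which explains the earlier bound.
However, the principal has a second option.
After estimating the utility to a coarser precision $\epsilon$, at cost $\epsilon^{-2}$, roughly $(\epsilon/\rho^2)^{k-2}$ places remain where the action can hide, and each can be inspected in $\rho^{-2}$ rounds.
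The two costs are equal when both are $\rho^{-(4-4/k)}$.
Our upper and lower bounds both turn on this trade-off.

\section{Preliminaries on the principal-agent model}\label{sec:prelim}

There are $m\ge2$ outcomes, with known rewards $r\in[0,1]^m$, and at most $n$ actions, where $n\ge2$.
Action $a$ has an outcome distribution $F_a\in\R^m$ and a cost $c_a\in[0,1]$, and some action has cost zero.
Under a contract $p\in\R^m_+$, action $a$ gives the agent and the principal the utilities
\[
\ell_a(p):=F_a\cdot p-c_a\qquad\text{and}\qquad u_a(p):=F_a\cdot(r-p)=\ell_a(r)-\ell_a(p).
\]
The function $V:=\max_a\ell_a$ is convex, and $V(0)=0$.
We call $a$ a \emph{$\beta$-best response} to $p$ if $\ell_a(p)\ge V(p)-\beta$.
The agent plays a best response $a^\star(p)$, breaking ties in favor of the principal and then by a fixed order.
We write $F(p):=F_{a^\star(p)}$ and $u(p):=u_{a^\star(p)}(p)$.
Given $B\ge1$, we let $\OPT:=\max_{p\in[0,B]^m}u(p)\in[0,1]$.

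These definitions make sense for all $p\in\R^m$, and adding a constant to all payments does not change $F(p)$.
Hence, the principal can sample from $F(p)$ for any $p\in\R^m$ by using a nonnegative contract.

For $\tau\in[0,1]$, let $p[\tau]:=(1-\tau)p+\tau r$. For $\tau>0$, define the \emph{smoothed utility}
\[
U_\tau(p):=\frac{V(p[\tau])-V(p)}{\tau}.
\]
The next lemma is a form of the reward-sharing argument of \citet{dutting2021}.

\begin{lemma}\label{lem:robust}
Let $\tau\in(0,1)$.
\begin{enumerate}
\item[(i)] If $|\widehat U-U_\tau|\le\lambda$ on $[0,B]^m$ and $p$ maximizes $\widehat U$ there, then $p[\tau]\in[0,B]^m$ and $u(p[\tau])\ge\OPT-\tau-2\lambda$.
\item[(ii)] If $p\in[0,B]^m$ has $u(p)=\OPT$, then every $\beta$-best response $b$ to $p[\tau]$ satisfies $u_b(p[\tau])\ge\OPT-\tau-\beta/\tau$.
\end{enumerate}
\end{lemma}

\section{Limits on learning optimal contracts}\label{sec:limits}

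In each round the principal commits to some $p\in\R^m_+$ and observes one outcome drawn from $F(p)$.
The actions, their distributions and their costs are unknown.
We study the problem posed by \citet{bacchiocchi2024}.

\begin{definition}[Learning a bounded contract]\label{def:problem}
Given $B\ge1$ and $\rho,\delta\in(0,1)$, output a contract $p\in[0,B]^m$ that satisfies $u(p)\ge\OPT-\rho$ with probability at least $1-\delta$.
\end{definition}

The following lower bounds hold for every $B\ge1$, however large the payments used during learning.

\begin{theorem}\label{thm:lb}
Let $2\le j\le m$, and suppose that $n\ge3j-2$ or $j=2$.
There is $c_j>0$ such that, for $\rho\le c_j$ and $\delta=1/4$, every algorithm for the problem in Definition~\ref{def:problem} needs at least $c_j\,\rho^{-s(j)}$ rounds.
\end{theorem}

In the hard instances, the actions form three layers with increasing probabilities of success.
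Within each layer, the agent's utility has the same shallow kink at a secret location.
Because the kink is shared, it does not move the boundaries between layers, and so binary search on those boundaries does not reveal it.
One extra action shifts a boundary near the secret location and improves the principal's utility there.
A variant, in which the extra action hides at a corner of a cube, rules out a polynomial dependence on all parameters.

\begin{theorem}\label{thm:exp}
Let $d:=\min\{m-2,\lfloor(n-4)/6\rfloor\}\ge1$.
For $\rho\le1/(2304\sqrt d)$ and $\delta=1/4$, every algorithm for the problem in Definition~\ref{def:problem} needs at least $\frac34e^{d/8}-1$ rounds.
\end{theorem}

\section{The \texttt{Sample-and-Probe} algorithm}\label{sec:algo}

Algorithm~\ref{alg:main} keeps weights on a finite class of candidate instances, called \emph{models}.
In each round it summarizes the weights by a prediction of $F(\cdot)$ that is constant on each of a few polytopes.
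It then tests that prediction at a random contract.
We show that the test is informative as long as substantial weight remains on models that misjudge the smoothed utility.

\begin{algorithm}[ht]
\caption{\texttt{Sample-and-Probe}}\label{alg:main}
\begin{algorithmic}[1]
\Require $\rho\in(0,1/2]$, $B$, $n$, a number of rounds $T$, a type of charts
\For{$t=1,\dots,T$}
\State $\pi_t\gets\texttt{Weigh-Models}()$
\State Run $\texttt{Build-Cells}(\pi_t)$
\State Split all the cells into pieces and draw a piece $S$ uniformly\label{line:piece}
\State $x^t\gets\texttt{Probe}(S)$ \Comment{$x^t\gets0$ if there is no cell}
\State Draw $\xi^t$ uniformly from $(0,\zeta)^m$, let $p^t\gets x^t+\xi^t$, and observe $\omega^t\sim F(p^t)$
\EndFor
\State \Return $\texttt{Find-Contract}(\frac1T\sum_t\pi_t)$
\end{algorithmic}
\end{algorithm}

The algorithm uses two small perturbation sizes $\zeta\ll\zeta_0\ll\rho^2$, a failure probability $\alpha$, a sample size $h$, and an integer $Q$.
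Their values are listed in Appendix~\ref{app:params}.
It searches inside $N$ polytopes of dimension $D$, called \emph{charts}, and all the vectors it plays lie in $[-R,R]^m$.
We use three types of charts.
\begin{itemize}
\item \emph{Random}: $D=\min\{m,2n\}$, $N=1$, and $R=2D^2mB+1$. The chart is $\{Gy:\|y\|_\infty\le2DmB\}$, where $G\in\R^{m\times D}$ is redrawn in each round with independent entries uniform in $[-1,1]$.
\item \emph{Sparse}: $D=k$, $N=\binom mk$, and $R=mB+1$. For each set of $k$ outcomes, a chart consists of the $p\ge0$ supported on that set with $\|p\|_1\le mB$.
\item \emph{Cube}: $D=m$, $N=1$, and $R=B$. The chart is $[0,B-2\zeta_0]^m$.
\end{itemize}
In all cases $k\le D\le m$ and a chart has at most $2D$ facets.
We let $\Lambda:=\ln(mnB/\rho)$.
The symbol $\Gamma$ denotes a quantity of size $(nD\Lambda)^{\Oh(D)}\poly(m,B)$, with absolute implied constants, which may change between occurrences.

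\begin{lemma}\label{lem:charts}
Fix $q\in[0,B]^m$ and a set $\mathcal F$ of at most $2n$ distributions (at most $n$ for sparse charts).
With probability at least $1/2$ for random charts, and always for the other types, some chart contains a point $q_0$ with $|F\cdot(q_0-q)|\le2\zeta_0$ for all $F\in\mathcal F$.
\end{lemma}

\subsection{\texttt{Weigh-Models}}

Let $\M$ be the set of all lists of $n$ actions whose probabilities and costs are multiples of $1/Q$ in $[0,1]$.
A superscript $M$ indicates that a quantity refers to the model $M\in\M$.
With $e_\omega$ denoting a unit vector, the procedure returns the distribution
\[
\pi_t(M)\propto\exp\Big(-\frac12\sum_{i<t}\|F^M(p^i)-e_{\omega^i}\|_2^2\Big).
\]
Let $\E_t$ be the expectation given the first $t-1$ rounds. We measure the information in round $t$ by
\[
I_t:=\E_t\sum_{M\in\M}\pi_t(M)\,\|F^M(p^t)-F(p^t)\|_2^2 .
\]

\begin{lemma}\label{lem:info}
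However the points $x^t$ are chosen before drawing $\xi^t$, provided that $\|p^t\|_\infty\le R$, with probability at least $1-\delta/2$ it holds that
$\sum_{t\le T}I_t=\Oh\big(mn\log(mnRT/\zeta)+\log(1/\delta)\big)$.
\end{lemma}

The true instance need not belong to $\M$, and $F(\cdot)$ is discontinuous.
The noise $\xi^t$ makes it unlikely that a contract falls between a true boundary and its rounded version.

\subsection{\texttt{Build-Cells}}

The \emph{walls} of a model are the hyperplanes $\{\ell_a=\ell_b\}$ for its pairs of actions with $F_a\ne F_b$.
A point $x$ is \emph{stable} for $M$ if the open box $x+(0,\zeta)^m$ meets no wall of $M$.
In that case $F^M$ is constant on the box.

The procedure draws, independently, the charts, an offset $\xi_0$ uniform in $[0,\zeta_0]^m$, and models $M_1,\dots,M_h\sim\pi_t$.
It shifts every chart by $\xi_0$.
Within each shifted chart, it groups the points that are stable for all the $M_i$ according to the side of each wall on which their box lies.
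Each nonempty group is a polytope $C$, called a \emph{cell}.
Each $F^{M_i}$ takes a single value on $C+(0,\zeta)^m$.
The \emph{label} $\bar F_C\in[0,1]^m$ is the coordinatewise median of these $h$ values.

To \emph{split} a polytope, we cut it along the hyperplane $\{p_1-p_2=r_1-r_2\}$ and triangulate each closed half.
The resulting simplices are called \emph{pieces}, and they inherit the label of their cell.

\begin{lemma}\label{lem:cells}
The following hold in each round, conditionally on the past and on the charts.
\begin{enumerate}
\item[(i)] There are at most $N\Gamma$ cells. A cell, or its intersection with a halfspace, splits into at most $\Gamma$ pieces.
\item[(ii)] With probability at least $1-\alpha/2$ the cells are \emph{faithful}, meaning that for every cell $C$ and every $p\in C+(0,\zeta)^m$,
\[
\|\bar F_C-F(p)\|_2^2\le4\sum_M\pi_t(M)\|F^M(p)-F(p)\|_2^2 .
\]
\item[(iii)] For a fixed point $q_0$ of a chart, $q_0+\xi_0$ lies in a cell with probability at least $1-\alpha/2$.
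\end{enumerate}
\end{lemma}

Let $\bar F^t$ be the label of the piece drawn in round $t$. By part (ii),
\begin{equation}\label{eq:faithful}
\E_t\big[\mathbf 1\{\text{faithful}\}\,\|\bar F^t-F(p^t)\|_2^2\big]\le4I_t ,
\end{equation}
where the expression in brackets is zero if there is no cell.

\subsection{\texttt{Probe}}

With probability $1/2$, $\texttt{Probe}(S)$ returns a uniformly random vertex of $S$.
Otherwise, it draws vertices $v_1,\dots,v_{k-1}$ of $S$ independently and uniformly.
It sets $y_1=0$, draws $y_2,\dots,y_{k-1}$ independently and uniformly from $[-\Lambda_0,\Lambda_0]$, where $\Lambda_0:=1+\ln(kR/\zeta)$, and returns
\[
x=\frac{\sum_ie^{y_i}v_i}{\sum_ie^{y_i}} .
\]
The following lemma is the source of the exponent $s$.

\begin{lemma}\label{lem:probe}
Consider the true instance or any model, a piece $S$, a vector $\bar F\in\R^m$, and numbers $16\zeta\le\beta\le g/8$.
Suppose that there are $q\in S$ and $\varsigma\in\{-1,1\}$ such that every $\beta$-best response $a$ to $q$ satisfies $\varsigma\,(F_a-\bar F)\cdot(r-q)\ge g$.
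Then, for $x=\textnormal{\texttt{Probe}}(S)$ and $\xi$ uniform in $(0,\zeta)^m$,
\[
\E\,\|F(x+\xi)-\bar F\|_2^2\ \ge\ g^{4/k}\beta^{2-4/k}/\Gamma .
\]
\end{lemma}

If $V$ is far from every affine function with slope $\bar F$ on $S$, a vertex reveals this.
Otherwise, the actions that contradict $\bar F$ are played on a sizable part of some face of dimension at most $k-2$.
For $g\approx\rho$ and $\beta\approx\rho^2$, the bound is $\rho^{s}/\Gamma$.

\subsection{\texttt{Find-Contract}}

For two instances or models, let $\dist(M,M'):=\max_{p\in[0,B]^m}|U^M_\rho(p)-U^{M'}_\rho(p)|$.
Given a distribution $\bar\pi$ on $\M$, the procedure selects $\widehat M\in\M$ maximizing $\bar\pi(\{M:\dist(M,\widehat M)\le2\rho\})$.
It returns $p[\rho]$, where $p$ maximizes $U^{\widehat M}_\rho$ over $[0,B]^m$.

Two instances at a large distance disagree at some contract in a way that survives small perturbations.

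\begin{lemma}\label{lem:separate}
If $\dist(M,M')>\rho$, then, possibly after exchanging $M$ and $M'$, there is $q\in[0,B]^m$ with the following property.
For all $\frac{\rho^2}{32n}$-best responses $a$ in $M$ and $b$ in $M'$ to $q$, it holds that $u^M_a(q)\ge u^{M'}_b(q)+\rho/8$.
\end{lemma}

No label can agree with both sides of such a disagreement. Thus, Lemma~\ref{lem:probe} gives the next result.

\begin{lemma}\label{lem:far}
With random or cube charts, the models at distance more than $\rho$ from the true instance have $\pi_t$-probability at most $\Gamma\rho^{-s}I_t$.
\end{lemma}

\subsection{Combining the procedures}

By Lemmas~\ref{lem:info} and~\ref{lem:far}, after $\Gamma\rho^{-s}\log(2/\delta)$ rounds most of the average weight is close to the true instance.
Lemma~\ref{lem:robust} then yields our main result.

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main}, run with accuracy $\rho/7$ and random charts, solves the problem in Definition~\ref{def:problem} in
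\[
\big(n\log(2mnB/\rho)\big)^{\Oh(k)}\cdot\poly(m,B)\cdot\rho^{-(4-4/k)}\log(2/\delta)
\]
rounds, using payments of size $\Oh(k^2mB)$.
With the cube chart it only uses contracts in $[0,B]^m$, and the bound holds with the first factor replaced by $(mn\log(2mnB/\rho))^{\Oh(m)}$.
\end{theorem}

\section{The \texttt{Cut-and-Check} algorithm}\label{sec:cut}

If we accept the exponent $4$, a short algorithm achieves a single-exponential dependence on $n$.
Let $\epsilon:=\rho^2/64$ and $R_1:=m^{3/2}B$.
For $\|v\|_2\le R_1$, the principal can estimate $V(v)=\int_0^1F(\lambda v)\cdot v\,d\lambda$ by playing $\lambda v$ for uniformly random $\lambda$ and averaging $v_\omega$.
To \emph{measure} $v$ means to compute estimates with $|\widetilde V(v)-V(v)|\le\epsilon$ and $\|\widetilde F(v)-F(v)\|_2\le\epsilon/(2R_1)$.
The \emph{cut} of $v$ is the affine function $p\mapsto\widetilde V(v)+\widetilde F(v)\cdot(p-v)$.
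For a subspace $E\subseteq\R^m$, let $\Delta_E$ be a regular simplex in $E$ with center $0$ and inradius $\sqrt mB$, with $\Delta_{\{0\}}:=\{0\}$.

\begin{algorithm}[ht]
\caption{\texttt{Cut-and-Check}}\label{alg:cut}
\begin{algorithmic}[1]
\State Measure $0$, and start with its cut
\Repeat
\State $\widehat V\gets$ maximum of the cuts; $E\gets$ span of their slopes
\State For each cut $\hat\ell$, measure all the vertices of $\{p\in\Delta_E+\Delta_{E^\perp}:\hat\ell(p)=\widehat V(p)\}$
\State If one of these vertices has $\widetilde V(v)>\widehat V(v)+3\epsilon$, add the cut of one such vertex
\Until{no cut is added}
\State \Return $p[\rho/2]$, where $p$ maximizes $\widehat V(p[\rho/2])-\widehat V(p)$ over $[0,B]^m$
\end{algorithmic}
\end{algorithm}

The search domain $\Delta_E+\Delta_{E^\perp}$ is realigned with the cuts in every pass.
As a result, the $m$ dimensions contribute only a linear factor to the number of vertices.

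\begin{theorem}\label{thm:cut}
Algorithm~\ref{alg:cut} solves the problem in Definition~\ref{def:problem} without knowing $n$.
With probability at least $1-\delta$ it stops within $4^n\poly(m,n,B)\,\rho^{-4}\log(2/\delta)$ rounds. It uses payments of size at most $2m^{3/2}B$.
\end{theorem}

Together with Theorem~\ref{thm:exp}, this shows that the sample complexity is $2^{\Theta(n)}$ when $m=\Theta(n)$, $B=1$, $\delta=1/4$, and $\rho$ is a small constant times $n^{-1/2}$.

\section{Consequences for online learning}\label{sec:online}

We now evaluate the contracts $p^1,\dots,p^T\in\R^m_+$ by their regret $R^T:=T\cdot\OPT-\sum_{t}u(p^t)$.
Exploring first and then committing would only give the exponent $s/(s+1)$.
To do better, we probe a cell less often where its label predicts a low utility.

\begin{algorithm}[ht]
\caption{No-regret variant (replaces Line~\ref{line:piece} of Algorithm~\ref{alg:main})}\label{alg:regret}
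\begin{algorithmic}[1]
\State $\hat u\gets\max_C\max_{x\in C}\bar F_C\cdot(r-x)$, \quad $J\gets\lceil\log_2(4mR/\rho)\rceil$
\State Draw $j\in\{0,\dots,J\}$ with probability proportional to $2^{-j}$
\State For each cell $C$, split $\{x\in C:\bar F_C\cdot(r-x)\ge\hat u-2^j\rho\}$ into pieces
\State Draw $S$ uniformly among all these pieces
\end{algorithmic}
\end{algorithm}

We run this variant with $\rho:=(N/T)^{1/s}$. If this value exceeds $1/2$, we always play the zero contract.

\begin{theorem}\label{thm:regret}
With sparse charts, Algorithm~\ref{alg:regret} uses payments of size at most $mB+1$ and guarantees, with probability at least $1-\delta$,
\[
R^T\le m^{k/s}\big(n\log(mnBT)\big)^{\Oh(k)}\poly(m,B)\cdot T^{\frac{3k-4}{4k-4}}\log(2/\delta).
\]
With the cube chart it only uses contracts in $[0,B]^m$, and the bound holds with the first two factors replaced by $(mn\log(mnBT))^{\Oh(m)}$.
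\end{theorem}

\begin{theorem}\label{thm:lbregret}
Let $j$ be as in Theorem~\ref{thm:lb}.
There is $c_j>0$ such that, for every algorithm and all sufficiently large $T$, some instance has $R^T\ge0$ always and $R^T\ge c_j\,T^{(3j-4)/(4j-4)}$ with probability at least $1/3$.
\end{theorem}

For instance, with three outcomes and any fixed number $n\ge7$ of actions, the minimax regret is $\widetilde\Theta(T^{5/8})$.
With two actions and any fixed number of outcomes, it is $\widetilde\Theta(\sqrt T)$.
The smallest exponent that is valid for all fixed $m$ and $n$ is $3/4$.

\begin{thebibliography}{99}\small
\bibitem[Abe and Long(1999)]{abe1999} N.~Abe and P.~M. Long. Associative reinforcement learning using linear probabilistic concepts. \emph{ICML}, 1999.
\bibitem[Ai et~al.(2026)]{ai2026} R.~Ai, D.~Simchi-Levi, and H.~Zhong. Minimax-optimal online contract design with unrestricted bounded contracts. arXiv:2609.20353, 2026.
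\bibitem[Bacchiocchi et~al.(2024)]{bacchiocchi2024} F.~Bacchiocchi, M.~Castiglioni, A.~Marchesi, and N.~Gatti. Learning optimal contracts: How to exploit small action spaces. \emph{ICLR}, 2024. arXiv:2309.09801.
\bibitem[Bacchiocchi et~al.(2025)]{bacchiocchi2025} F.~Bacchiocchi, M.~Castiglioni, A.~Marchesi, and N.~Gatti. Regret minimization for piecewise linear rewards: Contracts, auctions, and beyond. arXiv:2503.01701, 2025.
\bibitem[Chen et~al.(2024)]{chen2024} Y.~Chen, Z.~Chen, X.~Deng, and Z.~Huang. Are bounded contracts learnable and approximately optimal? arXiv:2402.14486, 2024.
\bibitem[Clarkson(1987)]{clarkson1987} K.~L. Clarkson. New applications of random sampling in computational geometry. \emph{Discrete \& Computational Geometry}, 2, 1987.
\bibitem[Cohen et~al.(2023)]{cohen2023} A.~Cohen, A.~Deligkas, and M.~Koren. Learning approximately optimal contracts. \emph{Theoretical Computer Science}, 980, 2023.
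\bibitem[D\"utting et~al.(2019)]{dutting2019} P.~D\"utting, T.~Roughgarden, and I.~Talgam-Cohen. Simple versus optimal contracts. \emph{EC}, 2019.
\bibitem[D\"utting et~al.(2021)]{dutting2021} P.~D\"utting, T.~Roughgarden, and I.~Talgam-Cohen. The complexity of contracts. \emph{SIAM Journal on Computing}, 50, 2021.
\bibitem[D\"utting et~al.(2026)]{dutting2026} P.~D\"utting, M.~Feldman, and I.~Talgam-Cohen. An introduction to contract theory for computer scientists. arXiv:2610.17336, 2026.
\bibitem[Foster et~al.(2021)]{foster2021} D.~J. Foster, S.~M. Kakade, J.~Qian, and A.~Rakhlin. The statistical complexity of interactive decision making. arXiv:2112.13487, 2021.
\bibitem[Hanneke et~al.(2021)]{hanneke2021} S.~Hanneke, R.~Livni, and S.~Moran. Online learning with simple predictors and a combinatorial characterization of minimax in 0/1 games. \emph{COLT}, 2021.
\bibitem[Ho et~al.(2016)]{ho2016} C.-J. Ho, A.~Slivkins, and J.~W. Vaughan. Adaptive contract design for crowdsourcing markets: Bandit algorithms for repeated principal-agent problems. \emph{JAIR}, 55, 2016.
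\bibitem[Kelley(1960)]{kelley1960} J.~E. Kelley. The cutting-plane method for solving convex programs. \emph{Journal of SIAM}, 8, 1960.
\bibitem[Letchford et~al.(2009)]{letchford2009} J.~Letchford, V.~Conitzer, and K.~Munagala. Learning and approximating the optimal strategy to commit to. \emph{SAGT}, 2009.
\bibitem[Peng et~al.(2019)]{peng2019} B.~Peng, W.~Shen, P.~Tang, and S.~Zuo. Learning optimal strategies to commit to. \emph{AAAI}, 2019.
\bibitem[Vapnik and Chervonenkis(1971)]{vc1971} V.~N. Vapnik and A.~Ya. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory of Probability and Its Applications}, 16, 1971.
\bibitem[Zhang(2022)]{zhang2022} T.~Zhang. Feel-good Thompson sampling for contextual bandits and reinforcement learning. \emph{SIAM Journal on Mathematics of Data Science}, 4, 2022.
\bibitem[Zhu et~al.(2023)]{zhu2023} B.~Zhu, S.~Bates, Z.~Yang, Y.~Wang, J.~Jiao, and M.~I. Jordan. The sample complexity of online contract design. \emph{EC}, 2023.
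\end{thebibliography}

\appendix
\section*{Appendix}

Appendix~\ref{app:related} discusses earlier work and the origin of our tools.
Appendix~\ref{app:algo} analyzes \texttt{Sample-and-Probe}.
Appendix~\ref{app:upper} proves the other two upper bounds, and Appendix~\ref{app:lower} proves the lower bounds.

\section{Related works}\label{app:related}

\paragraph{Learning contracts}
The closest work is that of \citet{bacchiocchi2024}, whose model and benchmark we adopt.
Their algorithm also explores outside $[0,B]^m$, with payments up to $mB$.
\citet{ho2016} and \citet{cohen2023} studied learning under structural assumptions on the agent or the contracts.
\citet{chen2024} obtained polynomial sample complexity under stochastic dominance and a concavity condition, using contracts as subgradient queries. We make no such assumptions.
The upper bounds of \citet{zhu2023} and \citet{ai2026} allow arbitrary action sets and random agent types, which ours do not.
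\citet{ai2026} also save one dimension through invariance under common shifts of the payments, as we do in Lemma~\ref{lem:probe}.
The $\tO(\sqrt{nT})$ bound of \citet{bacchiocchi2025} for linear contracts is the one-dimensional precedent of Theorem~\ref{thm:regret}.

\paragraph{Stackelberg games and cutting planes}
Certifying a region by checking its vertices is the approach of \citet{peng2019}, who build on \citet{letchford2009}, and of \citet{bacchiocchi2024}.
Algorithm~\ref{alg:cut} combines it with cutting planes in the style of \citet{kelley1960}.
Hiding a profitable action in one of exponentially many places is also familiar from Stackelberg games and from \citet{zhu2023}.
The difficulty here is that only a few actions are available to do the hiding.

\paragraph{Tools from learning theory}
Our analysis follows the estimation-to-decisions scheme of \citet{foster2021}, and the weights in Algorithm~\ref{alg:regret} are a form of inverse gap weighting \citep{abe1999}.
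Lemma~\ref{lem:info} is a standard exponential-weights argument; see, e.g., \citet{zhang2022}.
Replacing a weighted vote by the vote of a small sample is taken from \citet{hanneke2021}, and partitioning space by sampled hyperplanes goes back to \citet{clarkson1987}.
The linear-programming argument behind sparse charts appears in \citet{dutting2019}.

\section{Analysis of the \texttt{Sample-and-Probe} algorithm}\label{app:algo}

\subsection{Parameters}\label{app:params}

For a sufficiently large absolute constant $c$, we set
\[
\zeta_0:=\frac{\rho^2}{400n},\quad \alpha:=\frac{\rho}{4R},\quad h:=\lceil cD\Lambda\rceil,\quad \zeta:=\frac{\alpha\zeta_0}{4mn^2h},\quad Q:=\Big\lceil2mR\Big(\frac{8n^2T}{\zeta}\Big)^2\Big\rceil .
\]
Note that $\alpha\le1/8$, that $\zeta\le\zeta_0/16$, and that $\log(R/\zeta)=\Oh(\Lambda)$.

\subsection{Proofs of the preliminary lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:robust}]
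(i) For every $p$, the vector $F(p)$ is a subgradient of $V$ at $p$.
Applying this at $p$ and at $p[\tau]$ gives
\[
u(p)\le U_\tau(p)\le F(p[\tau])\cdot(r-p)=\frac{u(p[\tau])}{1-\tau}.
\]
Hence a maximizer $p$ of $\widehat U$ has $U_\tau(p)\ge\OPT-2\lambda$, and $u(p[\tau])\ge(1-\tau)(\OPT-2\lambda)\ge\OPT-2\lambda-\tau$.
Since $B\ge1$, we have $p[\tau]\in[0,B]^m$.

(ii) Let $a=a^\star(p)$.
Then $\beta\ge(\ell_a-\ell_b)(p[\tau])\ge\tau(\ell_a-\ell_b)(r)$.
Moreover, $V(p[\tau])\le V(p)+\tau$, by convexity and because $V(p)\ge0$ and $V(r)\le1$.
Therefore
\[
u_b(p[\tau])\ge\ell_b(r)-V(p[\tau])\ge\ell_a(r)-\beta/\tau-V(p)-\tau=\OPT-\beta/\tau-\tau.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:charts}]
The claim is immediate for the cube.
For sparse charts, minimize $\|p\|_1$ over $p\ge0$ subject to $F\cdot p=F\cdot q$ for all $F\in\mathcal F$.
The constraints have rank at most $k$, so an optimal basic solution has at most $k$ nonzero entries.
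Its norm is at most $\|q\|_1\le mB$.

For random charts, let $E$ be the span of $\mathcal F$, let $j=\dim E\le D$, and let $\gamma_1,\dots,\gamma_j$ be the first $j$ columns of $G$.
Their projections onto $E$ almost surely form a basis of $E$.
Thus some $q_0=\sum_{i\le j}y_i\gamma_i$ has the same projection as $q$, which gives $F\cdot q_0=F\cdot q$ for $F\in\mathcal F$.
Let $\nu_i\in E$ be a unit vector orthogonal to the other $j-1$ columns, chosen independently of $\gamma_i$.
Then $y_i=(q\cdot\nu_i)/(\gamma_i\cdot\nu_i)$.
Some coordinate of $\nu_i$ has absolute value at least $1/\sqrt m$, so $\gamma_i\cdot\nu_i$ has conditional density at most $\sqrt m/2$.
Hence $|\gamma_i\cdot\nu_i|<1/(2D\sqrt m)$ with probability at most $1/(2D)$.
As $|q\cdot\nu_i|\le\sqrt mB$, a union bound gives $\|y\|_\infty\le2DmB$ with probability at least $1/2$.
\end{proof}

\subsection{Proof of the lemma on \texttt{Weigh-Models}}

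\begin{proof}[Proof of Lemma~\ref{lem:info}]
Round the true instance, duplicating actions if needed, to $M^\circ\in\M$, changing each parameter by at most $1/Q$.
On $[-R,R]^m$, each $\ell_a$ changes by at most $\eta:=2mR/Q$.
If $a$ and $b$ are the responses to $p^t$ in the true instance and in $M^\circ$, then $0\le(\ell_a-\ell_b)(p^t)\le2\eta$.
For a fixed pair with $\|F_a-F_b\|_\infty\ge\sqrt\eta$, this has probability at most $2\sqrt\eta/\zeta$, as one sees by conditioning on all but one coordinate of $\xi^t$.
For any other pair, $\|F_a-F^{M^\circ}_b\|_2^2\le2\|F_a-F^{M^\circ}_b\|_\infty\le4\sqrt\eta$.
Two distributions are at squared distance at most $2$, so
\begin{equation}\label{eq:misspec}
\E_t\|F^{M^\circ}(p^t)-F(p^t)\|_2^2\le4n^2\sqrt\eta/\zeta+4\sqrt\eta\le1/T .
\end{equation}

Let $X_t(M):=\|F^M(p^t)-e_{\omega^t}\|_2^2-\|F(p^t)-e_{\omega^t}\|_2^2$ and $\chi:=\|F^M(p^t)-F(p^t)\|_2^2\le2$.
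Then $X_t(M)=\chi+2Y$, where $Y=(F^M(p^t)-F(p^t))\cdot(F(p^t)-e_{\omega^t})$.
Given $p^t$, the variable $Y$ has mean zero and lies in an interval of length $\sqrt{2\chi}$.
By Hoeffding's lemma, conditionally on $p^t$,
\[
\E\,e^{-X_t(M)/2}\le e^{-\chi/4}\le1-\chi/6,\qquad \E\,e^{X_t(M)/2}\le e^{3\chi/4}\le1+2\chi .
\]
Let $Z_t:=\sum_M\exp(-\frac12\sum_{i\le t}X_i(M))$, so that $Z_t/Z_{t-1}=\sum_M\pi_t(M)e^{-X_t(M)/2}$.
The first inequality gives $\E_tZ_t\le Z_{t-1}e^{-I_t/6}$, and hence $\E[Z_Te^{\sum_tI_t/6}]\le|\M|$.
The second inequality and~\eqref{eq:misspec} give $\E[1/Z_T]\le\E\exp(\frac12\sum_tX_t(M^\circ))\le e^2$.
Applying Markov's inequality twice, with probability at least $1-\delta/2$ we have $\sum_tI_t\le6\ln(16e^2|\M|/\delta^2)$.
Finally, $|\M|\le(Q+1)^{n(m+1)}$.
\end{proof}

\subsection{Proof of the lemma on \texttt{Build-Cells}}

We use two standard facts.
First, $H$ affine functions on a $D$-dimensional affine space realize at most $(2H+1)^D$ sign patterns.
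Second, for a family of sets of VC dimension $v$, an i.i.d.\ sample of size $\Oh(v+\log(1/\alpha))$ estimates all their probabilities within $1/4$, with probability at least $1-\alpha/2$ \citep{vc1971}.

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
(i) The condition that $x+(0,\zeta)^m$ lies on a given side of a wall is a closed linear inequality in $x$.
Each model gives at most $n^2$ such inequalities.
Thus a chart contains at most $(2n^2h+1)^D$ cells, each defined in the affine hull of the chart by at most $n^2h+2D$ inequalities.
A polytope of dimension at most $D$ defined by $H$ inequalities has a triangulation with at most $H^D$ simplices: triangulate its facets inductively and take cones from a relative interior point.
The claim follows from $h=\Oh(D\Lambda)$.

(ii) Fix $\xi_0$.
For a point $x$ of a shifted chart, an outcome $\omega$ and a number $y$, consider the set of models for which $x$ is stable and $F^M_\omega\ge y$ on $x+(0,\zeta)^m$.
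Consider also the analogous set with $F^M_\omega\le y$.
On any $j$ models these sets have at most $N(2n^2j+1)^D\cdot2m(j+1)$ traces.
Since $N\le m^D$, their VC dimension is $\Oh(D\Lambda)$.
So, with probability at least $1-\alpha/2$, the sample $M_1,\dots,M_h$ estimates all their probabilities within $1/4$.

Assume this, and take $x\in C$ and $y=\bar F_{C,\omega}$.
Both sets contain at least half of the sample, so both have $\pi_t$-probability at least $1/4$.
For $p\in x+(0,\zeta)^m$, all the models in one of the two sets satisfy $|F^M_\omega(p)-F_\omega(p)|\ge|\bar F_{C,\omega}-F_\omega(p)|$.
Squaring and summing over $\omega$ proves the claim.

(iii) Fix the sample.
A wall $\{w\cdot p=b\}$ meets the box of $q_0+\xi_0$ only if $|w\cdot(q_0+\xi_0)-b|\le m\zeta\|w\|_\infty$.
This has probability at most $2m\zeta/\zeta_0$.
There are at most $n^2h$ walls, and $2mn^2h\zeta/\zeta_0=\alpha/2$.
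\end{proof}

\subsection{Proof of the lemma on \texttt{Probe}}

\begin{proof}[Proof of Lemma~\ref{lem:probe}]
The response to $x+\xi$ is a $\zeta$-best response to $x$.
We repeatedly use that $|(F_a-\bar F)\cdot y|\le2\sqrt mR\,\|F_a-\bar F\|_2$ whenever $\|y\|_\infty\le2R$.
Let $\bar\ell$ be the affine function with slope $\bar F$ for which the convex function $\phi:=V-\bar\ell$ has minimum $0$ on $S$. Set
\[
\epsilon:=\tfrac18\,g^{2/k}\beta^{1-2/k}\in[\beta/8,\,g/8].
\]

Suppose first that $\max_S\phi>\epsilon$.
The maximum is attained at a vertex $v$. Let $y\in S$ be a minimizer of $\phi$.
Every $\zeta$-best response $a$ to $v$ has
\[
(F_a-\bar F)\cdot(v-y)=(\ell_a-\bar\ell)(v)-(\ell_a-\bar\ell)(y)\ge\epsilon-\zeta\ge\epsilon/2 .
\]
\texttt{Probe} returns $v$ with probability at least $1/(2D+2)$.
So the expectation is at least $\epsilon^2/\Gamma$, as required.
From now on, assume that $0\le\phi\le\epsilon$ on $S$.

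\emph{Step 1: the actions that are compatible with $\bar F$.}
Let $w_b:=(\ell_b-\bar\ell)(r)$, so that $(F_b-\bar F)\cdot(r-p)=w_b-(\ell_b-\bar\ell)(p)$.
If $b$ is a $\beta$-best response to $p\in S$, then $(\ell_b-\bar\ell)(p)\in[-\beta,\epsilon]$, and therefore
\begin{equation}\label{eq:welfare}
|(F_b-\bar F)\cdot(r-p)-w_b|\le g/8 .
\end{equation}
Let $\mathcal L:=\{b:\varsigma w_b<g/2\}$.
By~\eqref{eq:welfare}, if no action of $\mathcal L$ is a $\zeta$-best response to $x$, then
\begin{equation}\label{eq:signal}
\|F(x+\xi)-\bar F\|_2\ge\frac{3g}{16\sqrt mR}.
\end{equation}
This finishes the proof if $\mathcal L$ is empty, so suppose it is not.
By the hypothesis and~\eqref{eq:welfare}, every $\beta$-best response $b$ to $q$ has $\varsigma w_b\ge7g/8$ and thus lies outside $\mathcal L$.
Fix a best response $a$ to $q$, and let $\psi:=\min_{b\in\mathcal L}(\ell_a-\ell_b)$.
Then $\psi(q)>\beta$ and $|\mathcal L|\le n-1$.

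\emph{Step 2: some convex combination $q'$ of $k-1$ vertices of $S$ has $\psi(q')\ge\beta$.}
Suppose that $k=n$.
Maximize $y\ge0$ subject to $y\le\sum_v\lambda_v(\ell_a-\ell_b)(v)$ for $b\in\mathcal L$, where $\lambda$ is a probability vector on the vertices.
An optimal basic solution has at most $|\mathcal L|+1\le n$ nonzero variables, one of which is $y>\beta$.
This gives $q'$.

Suppose that $k=m$.
Let $\Pi$ be the orthogonal projection onto the $(m-1)$-dimensional space of vectors with sum zero.
Each $\ell_a-\ell_b$ depends only on $\Pi p$.
\begin{itemize}
\item If $\varsigma=1$, then $(\ell_a-\ell_b)(r)=w_a-w_b\ge3g/8\ge\beta$ for $b\in\mathcal L$, so $\psi\ge\beta$ on the segment from $\Pi q$ to $\Pi r$.
Take the last point of this segment that lies in $\Pi S$.
It is not interior to $\Pi S$, even if it equals $\Pi r$, because $S$ lies on one side of $\{p_1-p_2=r_1-r_2\}$.
\item If $\varsigma=-1$, then $(\ell_a-\ell_b)(r)<0<(\ell_a-\ell_b)(q)$ for $b\in\mathcal L$.
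So $\Pi q\ne\Pi r$, and $\psi$ increases along the ray that leaves $\Pi q$ away from $\Pi r$.
Take the last point of this ray that lies in $\Pi S$. Again, it is not interior.
\end{itemize}
In both cases the point lies in a supporting hyperplane of $\Pi S$.
By Carath\'eodory's theorem, it is a convex combination of $m-1$ projected vertices.
The same combination of the vertices themselves is $q'$.

\emph{Step 3: the margin persists on a large set.}
Let $v_1,\dots,v_{k-1}$ be these vertices, with repetitions if necessary.
Mix $q'$ with their average, giving the average weight $\zeta/R$, to obtain $q''=\sum_i\lambda_iv_i$.
Then $\lambda_i\ge\zeta/(kR)$ and $\|q''-q'\|_\infty\le2\zeta$, so $\psi(q'')\ge\beta-4\zeta\ge3\beta/4$.
Let
\[
\theta:=\frac{\beta}{32\epsilon}=\frac14\Big(\frac\beta g\Big)^{2/k}\le\frac14 .
\]
With probability at least $\frac12(D+1)^{-(k-1)}(\theta/(2\Lambda_0))^{k-2}$, \texttt{Probe} draws exactly these vertices, together with numbers satisfying $|y_i-\ln(\lambda_i/\lambda_1)|\le\theta/2$ for all $i$.
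In that event, the weights of $x$ and of $q''$ agree within factors $e^{\pm\theta}$.
Since $e^{-\theta}\ge1-\theta$, there are $z,z'\in S$ with
\[
x=(1-\theta)q''+\theta z,\qquad q''=(1-\theta)x+\theta z' .
\]
The function $\phi_{\mathcal L}:=\max_{b\in\mathcal L}\ell_b-\bar\ell$ is convex, is at most $\epsilon$ on $S$, and has $\phi_{\mathcal L}(q'')\le\phi(q'')-3\beta/4$.
Using also that $\phi$ is convex and lies in $[0,\epsilon]$ on $S$, we get
\[
\phi_{\mathcal L}(x)\le\phi(q'')-\tfrac9{16}\beta+\theta\epsilon\le\phi(x)-\tfrac9{16}\beta+2\theta\epsilon=\phi(x)-\tfrac12\beta .
\]
So no action of $\mathcal L$ is a $\zeta$-best response to $x$, and~\eqref{eq:signal} holds.
As $k\le D$ and $\Lambda_0=\Oh(\Lambda)$, the expectation is at least $g^2(\beta/g)^{2(k-2)/k}/\Gamma=g^{4/k}\beta^{2-4/k}/\Gamma$.
\end{proof}

\subsection{Proofs of the lemmas on \texttt{Find-Contract}}

\begin{proof}[Proof of Lemma~\ref{lem:separate}]
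Choose $p\in[0,B]^m$ with $U^M_\rho(p)-U^{M'}_\rho(p)>\rho$, exchanging the instances if necessary.
Divide $[0,\rho]$ into at most $2n$ intervals on which both $\tau\mapsto V^M(p[\tau])$ and $\tau\mapsto V^{M'}(p[\tau])$ are affine.
For each interval, let $\lambda$ be its length and $\kappa$ the first slope minus the second.
The products $\lambda\kappa$ sum to more than $\rho^2$, and the intervals with $\kappa\le\rho/2$ contribute at most $\rho^2/2$.
So some interval has $\kappa>\rho/2$ and $\lambda\kappa>\rho^2/(4n)$.
Let $\tau$ be its midpoint and $q:=p[\tau]$.

In either instance, $\ell_b$ has slope $u_b(p)$ along the segment, and $V-\ell_b$ is affine and nonnegative on the interval.
If $u_b(p)$ differs from the slope of $V$ by more than $\kappa/4$, then $(V-\ell_b)(q)>\lambda\kappa/8>\rho^2/(32n)$.
Hence the responses in the statement satisfy $u^M_a(p)-u^{M'}_b(p)\ge\kappa/2>\rho/4$.
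Passing from $p$ to $q$ multiplies these utilities by $1-\tau\ge1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:far}]
Fix a model $M$ at distance more than $\rho$ from the true instance, and take $q$ from Lemma~\ref{lem:separate}.
Apply Lemma~\ref{lem:charts} to $q$ and the distributions of both instances.
By Lemma~\ref{lem:cells}, with probability at least $1/2-\alpha\ge1/4$, the point $q_0$ exists, the cells are faithful, and $q':=q_0+\xi_0$ lies in a cell $C$.

Moving from $q$ to $q'$ changes every $\ell_a$ and $u_a$ of both instances by at most $3\zeta_0$.
Let $\beta:=\rho^2/(64n)\ge6\zeta_0$.
Then $\beta$-best responses to $q'$ are $2\beta$-best responses to $q$.
So their utilities at $q'$ in one instance exceed those in the other by at least $\rho/16$.
The number $\bar F_C\cdot(r-q')$ is therefore at least $\rho/32$ below all the former, or at least $\rho/32$ above all the latter.
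Thus Lemma~\ref{lem:probe} applies to one of the two instances, with $g=\rho/32\ge8\beta$, on a piece of $C$ that contains $q'$.
This piece is drawn with probability at least $1/\Gamma$. Consequently,
\[
\frac{\rho^s}{\Gamma}\le\E_t\Big[\mathbf 1\{\text{faithful}\}\big(\|\bar F^t-F^M(p^t)\|_2^2+\|\bar F^t-F(p^t)\|_2^2\big)\Big]\le2\,\E_t\|F^M(p^t)-F(p^t)\|_2^2+12I_t ,
\]
where the last step uses $\|y+z\|_2^2\le2\|y\|_2^2+2\|z\|_2^2$ and~\eqref{eq:faithful}.
Multiply by $\pi_t(M)$ and sum over all such $M$. The right-hand side sums to at most $14I_t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Consider a run with accuracy $\rho\le1/2$.
Let $\mathcal N$ be the set of models within distance $\rho$ of the true instance, and let $\bar\pi:=\frac1T\sum_t\pi_t$.
By Lemmas~\ref{lem:info} and~\ref{lem:far}, with probability at least $1-\delta$,
\[
1-\bar\pi(\mathcal N)\le\frac{\Gamma\rho^{-s}}{T}\big(\log(2T)+\log(1/\delta)\big).
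\]
This is less than $1/2$ for some $T=\Gamma\rho^{-s}\log(2/\delta)$, with a larger $\Gamma$.
The ball of radius $2\rho$ around any member of $\mathcal N$ contains $\mathcal N$.
So the ball around $\widehat M$ has mass more than $1/2$, and it must meet $\mathcal N$.
Hence $\widehat M$ is within $3\rho$ of the true instance, and the output is $7\rho$-optimal by Lemma~\ref{lem:robust}(i).
Now replace $\rho$ by $\rho/7$.

For random charts, $D\le2k\le2n$ gives the stated form of $\Gamma$, and the played vectors become nonnegative after adding $R$ to all payments.
For the cube, the offset and the noise add between $0$ and $2\zeta_0$ to each payment, so the contracts stay in $[0,B]^m$.\qed

\section{Proofs of the other upper bounds}\label{app:upper}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Allow the $i$-th measurement to fail with probability $\delta/(2i^2)$.
By Hoeffding's inequality, it takes $\Oh(mR_1^2\epsilon^{-2}\log(2mi/\delta))$ rounds.
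With probability at least $1-\delta$ no measurement fails, and we assume this.

A regular $j$-dimensional simplex has circumradius $j$ times its inradius.
Hence $P:=\Delta_E+\Delta_{E^\perp}$ contains $[0,B]^m$ and lies in the Euclidean ball of radius $R_1$.
In particular, payments at most $2R_1$ suffice.
On that ball, the cut of $v$ is within $2\epsilon$ of $\ell_{a^\star(v)}$, so $\widehat V\le V+2\epsilon$.

When the cut of $v$ is added, $V(v)>\widehat V(v)+2\epsilon$.
If an earlier cut came from the same action, we would have $\widehat V(v)\ge V(v)-2\epsilon$.
So the cuts come from distinct actions, and there are at most $n$ cuts and $n$ passes.

The region of a cut has the form $C+\Delta_{E^\perp}$.
Here $C\subseteq\Delta_E$ is defined in $E$ by at most $(\dim E+1)+(n-1)\le2n$ inequalities.
A vertex of $C$ is determined by the inequalities that are tight at it, so the region has at most $4^n(m+1)$ vertices.
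Thus there are at most $1+n^24^n(m+1)$ measurements, which gives the bound on the rounds.

At termination, $V\le\widehat V+4\epsilon$ at all vertices.
On each region $V$ is convex and $\widehat V$ is affine, so this inequality holds on all of $P$.
Therefore $|V-\widehat V|\le4\epsilon$ on $[0,B]^m$.
Lemma~\ref{lem:robust}(i), with $\tau=\rho/2$ and $\lambda=8\epsilon/\tau=\rho/4$, shows that the output is $\rho$-optimal.
The final maximization is one linear program per cut $\hat\ell$, namely maximizing the concave function $\hat\ell(p[\rho/2])-\widehat V(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regret}]
If $(N/T)^{1/s}>1/2$, the zero contract has regret at most $T\le2N^{1/s}T^{1-1/s}$.
So assume that $\rho\le1/2$.

Let $p^\star$ be optimal in $[0,B]^m$, and let $q:=p^\star[\rho]$.
Take $q_0$ from Lemma~\ref{lem:charts}, applied to $q$ and the true distributions.
Call round $t$ \emph{good} if its cells are faithful and $q':=q_0+\xi_0$ lies in a cell $C$.
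A round fails to be good with probability at most $\alpha$, and its regret is always at most $2R$.
Such rounds thus contribute at most $\rho/2$ to the expected regret of a round.

Condition on the cells of a good round, and let $\mathcal E$ be the conditional expectation of $\|\bar F^t-F(p^t)\|_2^2$.
Level $j$ is drawn with probability between $2^{-j-1}$ and $2^{-j}$.
Hence the expectation of $\bar F^t\cdot(r-x^t)$ is at least $\hat u-(J+1)\rho$, and the expectation of $u(p^t)$ is at least
\begin{equation}\label{eq:exploit}
\hat u-(J+1)\rho-\zeta-2\sqrt mR\sqrt{\mathcal E}\ \ge\ \hat u-(J+3)\rho-mR^2\mathcal E/\rho .
\end{equation}
We claim that
\begin{equation}\label{eq:explore}
\OPT-\hat u\le8\rho+N\Gamma\rho^{1-s}\mathcal E .
\end{equation}
Let $\gamma:=\OPT-\bar F_C\cdot(r-q')$, so that $\OPT-\hat u\le\gamma\le4mR$.
We may assume that $\gamma>8\rho$ and $\hat u\le\OPT$.
Let $j\le J$ be the least integer with $2^j\rho\ge\gamma$.
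Then $q'$ belongs to a piece of $C$ at level $j$.
That piece is drawn with probability at least $2^{-j-1}/(N\Gamma)\ge\rho/(4\gamma N\Gamma)$.

Set $\beta:=\rho\gamma/8\ge\rho^2$.
A $\beta$-best response $a$ to $q'$ is a $2\beta$-best response to $q$, since $6\zeta_0\le\beta$.
By Lemma~\ref{lem:robust}(ii),
\[
u_a(q')\ge\OPT-\rho-\gamma/4-3\zeta_0\ge\OPT-\gamma/2 ,
\]
that is, $(F_a-\bar F_C)\cdot(r-q')\ge\gamma/2$.
Lemma~\ref{lem:probe} applies with $g=\gamma/2\ge8\beta$, and it gives
\[
\mathcal E\ge\frac{\rho}{\gamma N\Gamma}\cdot\gamma^2\rho^{s-2}=\frac{\gamma\rho^{s-1}}{N\Gamma}.
\]
This proves~\eqref{eq:explore}.

Combining \eqref{eq:faithful}, \eqref{eq:exploit} and \eqref{eq:explore} with $s\ge2$, we obtain
\[
\OPT-\E_t\,u(p^t)\le(J+12)\rho+N\Gamma\rho^{1-s}I_t .
\]
Sum over $t$, and apply Lemma~\ref{lem:info} and Azuma's inequality. With probability at least $1-\delta$,
\[
R^T\le\Gamma\log(2T)\big(T\rho+N\rho^{1-s}+\sqrt T\big)\log(2/\delta).
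\]
Each of the three terms in parentheses is at most $N^{1/s}T^{1-1/s}$.
The stated bounds follow from $\Lambda\le\ln(mnBT)$ and the values of $N$ and $D$.
\end{proof}

\section{Proofs of the lower bounds}\label{app:lower}

Additional outcomes can be given probability zero, so we use only as many as we need.

\subsection{A layered construction}

Let $d\ge1$. The outcomes are $0,1,\dots,d+1$, with reward $0$ for outcome $0$ and reward $1$ for the others.
Let $\mu$ be the uniform distribution on $\{1,\dots,d+1\}$, and write $\bar p:=\mu\cdot p$ and $z:=\bar p-p_0$.
A \emph{tilt} is an affine function $p\mapsto\nu\cdot p-\tau$ with $\nu_0=0$, $\sum_i\nu_i=0$, $\|\nu\|_\infty\le1$ and $|\tau|\le1$.

The construction takes a finite set of tilts with maximum $f\ge0$, and an extra tilt $f^*(p)=\nu^*\cdot p-\tau^*$.
It also takes positive numbers $\Delta,\epsilon,w$ and a contract $p^\circ\in[0,1]^{d+2}$ such that
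\begin{gather}
\Delta\le\tfrac18,\qquad \epsilon w=\tfrac12\Delta^2,\qquad \epsilon\le\min\Big\{\frac\Delta{32},\frac1{16(d+1)}\Big\},\label{eq:cond1}\\
p^\circ_0=0,\qquad \bar p^\circ=\tfrac12+\tfrac12\Delta,\qquad f^*(p^\circ)=f(p^\circ)+w,\qquad \nu^*\cdot p^\circ\le1 .\label{eq:cond2}
\end{gather}
Define three \emph{layers} by
\[
(\sigma_0,\sigma_1,\sigma_2):=\big(\tfrac18,\tfrac12,\tfrac12+\Delta\big),\qquad(\kappa_0,\kappa_1,\kappa_2):=\big(0,\tfrac3{16},\tfrac3{16}+\Delta(\tfrac12+\Delta)\big).
\]
Let $\tau_{\min}$ be the least $\tau$ in the set of tilts.
For each layer $l$ and each tilt $(\nu,\tau)$ in the set, there is an \emph{ordinary} action with distribution $(1-\sigma_l)e_0+\sigma_l\mu+\epsilon\nu$ and cost $\kappa_l+\epsilon(\tau-\tau_{\min})$.
One \emph{extra} action is formed in the same way from layer $2$ and $f^*$.
All the costs lie in $[0,1]$, one is zero, and all the probabilities are at least $1/(16(d+1))$.
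The utilities of an action are
\begin{equation}\label{eq:layers}
\ell(p)=p_0+\epsilon\tau_{\min}+(\sigma_lz-\kappa_l)+\epsilon(\nu\cdot p-\tau),\qquad u(p)=\sigma_l(1-z)-p_0-\epsilon\,\nu\cdot p .
\end{equation}
Among ordinary actions, the layer and the tilt are therefore chosen separately.
The tilt attains $f$.
The layer is $0$ for $z<\frac12$, it is $1$ for $\frac12\le z<\frac12+\Delta$, and it is $2$ otherwise.
Ties go to the higher layer, because $z<1$ at both thresholds.
In particular, the layer does not depend on the tilts.

\begin{lemma}\label{lem:layers}
Let $X:=\{p\geq 0:f^*(p)\ge f(p)\}$.
Outside $X$, the extra action is not a best response.
Every contract $p\geq 0$ under which the agent plays an ordinary action has $u(p)\le\OPT-\Delta/8$.
\end{lemma}

\begin{proof}
Outside $X$, an ordinary action of layer $2$ is strictly better for the agent than the extra action.
If an ordinary action is played, then $\nu\cdot p=f(p)+\tau\ge-1$.
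Moreover, $\sigma_l(1-z)-p_0$ is at most $\frac18$, $\frac14$ and $\frac14-\Delta^2$ in the three layers, where for layer $0$ we write it as $\sigma_0(1-\bar p)-(1-\sigma_0)p_0$.
So $u(p)\le\frac14+\epsilon$.

At $p^\circ$ the best ordinary action is in layer $1$.
The agent's gain from switching to the extra action is $-\Delta^2/2+\epsilon w=0$.
The extra action is thus a best response, and
\[
\OPT\ge(\tfrac12+\Delta)(\tfrac12-\tfrac12\Delta)-\epsilon\ge\tfrac14+\tfrac3{16}\Delta-\epsilon .
\]
The claim follows from $2\epsilon\le\Delta/16$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:lb} and~\ref{thm:lbregret}}

Constants in this subsection depend only on $j$. Suppose first that $j\ge3$, and set
\[
d:=j-2,\qquad w:=\Delta^{2/j},\qquad \epsilon:=\tfrac12\Delta^{2-2/j}.
\]
Condition~\eqref{eq:cond1} holds for small $\Delta$.
Let $\vartheta_1,\dots,\vartheta_d$ range over the multiples of $(d+2)w$ in $[0,1/(4d)]$, and let $\vartheta_{d+1}:=-\sum_{i\le d}\vartheta_i$.
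There are $K=\Omega(w^{-d})$ such vectors $\vartheta$, and $K\ge8$ for small $\Delta$.

Instance $\vartheta$ uses the $d+1$ tilts $p_i-\bar p-\vartheta_i$.
They sum to zero, so $f\ge0$.
The extra tilt is the constant $f^*=w$.
Condition~\eqref{eq:cond2} holds with $p^\circ_i=\frac12+\frac12\Delta+\vartheta_i$ for $i\geq 1$.
The instance has $j$ outcomes and $3(d+1)+1=3j-2$ actions.
On its set $X_\vartheta$, all the tilts lie in $[-dw,w]$.
Hence the sets $X_\vartheta$ are pairwise disjoint.

Comparing with layer $1$ shows that the extra action is a best response only if $z\ge\frac12+\frac12\Delta$.
By~\eqref{eq:layers}, it then gives the principal no more than it does at $p^\circ$.
Together with Lemma~\ref{lem:layers}, this shows that $u\le\OPT$ on the whole orthant, so the regret of every round is nonnegative.

Compare instance $\vartheta$ with the reference instance consisting of the three layers without tilts.
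When an ordinary action is played, the two instances use the same layer, and their distributions differ by at most $\epsilon$ in each coordinate.
When the extra action is played, we have $p\in X_\vartheta$ and the reference uses layer $1$ or $2$, so they differ by at most $\Delta$.
Let $\mathbb P_\vartheta$ and $\mathbb P_{\rm ref}$ be the laws of a $T$-round interaction, and let $T_\vartheta$ count the rounds with $p^t\in X_\vartheta$.
All the outcome probabilities are bounded below by a constant.
The chain rule and the bound $\mathrm{KL}\le\chi^2$ therefore give
\[
\mathrm{KL}(\mathbb P_{\rm ref}\|\mathbb P_\vartheta)=\Oh\big(\epsilon^2T+\Delta^2\,\E_{\rm ref}T_\vartheta\big).
\]
Since $\sum_\vartheta T_\vartheta\le T$, the average over $\vartheta$ is $\Oh(T(\epsilon^2+\Delta^2w^d))=\Oh(T\Delta^{s(j)})$.
By Pinsker's and Jensen's inequalities, there is $c>0$ such that the average total variation distance is at most $1/8$ whenever $T\le c\Delta^{-s(j)}$.

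For such $T$, the output lies in $X_\vartheta$ with $\mathbb P_\vartheta$-probability at most $1/K+1/8\le1/4$, on average over $\vartheta$.
Taking $\Delta=9\rho$ and using Lemma~\ref{lem:layers} proves Theorem~\ref{thm:lb}.
Similarly, $\mathbb P_\vartheta(T_\vartheta>T/2)\le2/K+1/8\le3/8$ on average.
So some instance has $R^T\ge T\Delta/16$ with probability at least $5/8$.
Taking $\Delta=(c/T)^{1/s(j)}$ proves Theorem~\ref{thm:lbregret}.

It remains to treat $j=2$, where a two-point argument suffices.
There are two outcomes, with rewards $0$ and $1$.
A free action succeeds with probability $\sigma=\frac14\pm\Delta$.
A second action succeeds with probability $\frac12$ and costs $\frac12(\frac12-\sigma)$.
In both instances the second action is played exactly when $p_1-p_0\ge\frac12$.
The best utilities on the two sides of this threshold are $\sigma$ and $\frac14$, and both are attained in $[0,1]^2$.
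Thus each instance has a side on which every contract is $\Delta$-suboptimal, and these sides are opposite.
The divergence per round is $\Oh(\Delta^2)$, so for $T\le c\Delta^{-2}$ the two laws are within total variation distance $1/8$.
In one of the instances, the output is then on the wrong side with probability at least $7/16$.
The same holds for the event that at least half of the rounds are on the wrong side.
Taking $\Delta=2\rho$ and $\Delta=\sqrt{c/T}$, respectively, completes the proofs.\qed

\subsection{Proof of Theorem~\ref{thm:exp}}

Write $y_i:=p_i-p_{d+1}$ for $1\le i\le d$.
Use the $2d+1$ tilts $0$ and $\pm y_i-\frac18$, so that $f=\max\{0,\|y\|_\infty-\frac18\}$.
For a sign vector $\varsigma\in\{-1,1\}^d$, the extra tilt is $f^*:=\varsigma\cdot y/d-\frac1{16}$.
Set
\[
w:=\tfrac1{16},\qquad \Delta:=\frac1{256\sqrt d},\qquad \epsilon:=8\Delta^2 .
\]
Then~\eqref{eq:cond1} holds.
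Condition~\eqref{eq:cond2} holds for the contract with $p_0=0$, $\bar p=\frac12+\frac12\Delta$ and $y=\varsigma/8$.
The instance has $d+2$ outcomes and $6d+4$ actions, and its ordinary actions do not depend on $\varsigma$.

If $p\in X_\varsigma$, then $\varsigma\cdot y/d\ge\max\{\frac1{16},\|y\|_\infty-\frac1{16}\}$.
In particular, $y\ne0$ and $\varsigma\cdot y\ge d\|y\|_\infty/2$.
For a fixed $p$ and a uniformly random $\varsigma$, Hoeffding's inequality bounds the probability of this event by $e^{-d/8}$.

Run the algorithm for $T$ rounds on the ordinary actions alone.
With probability at least $1-(T+1)e^{-d/8}$, neither its contracts nor its output lie in $X_\varsigma$.
By Lemma~\ref{lem:layers}, the run on instance $\varsigma$ can be coupled to be identical on this event.
The output is then at least $\Delta/8>\rho$ below $\OPT$.
Success with probability $3/4$ on every instance therefore requires $(T+1)e^{-d/8}\ge3/4$.\qed

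\end{document}
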